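\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\TB}{{\sf TB}}
\newcommand{\EA}{{\sf EA}}
\newcommand{\Con}{{\sf Con}}
\newcommand{\HCon}{{\sf HCon}}
\newcommand{\Un}{{\sf Un}}
\newcommand{\Rel}{{\sf Rel}}
\newcommand{\St}{{\sf St}}
\newcommand{\Len}{{\sf Len}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}

\title{No Consistent Finitely Axiomatized Vaught Theory Interprets its own Tarski Biconditionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Tarski biconditionals of a theory form the weakest theory of truth over it. Peano Arithmetic interprets itself together with all of its biconditionals. Following a question of Enayat, Visser conjectured that no consistent finitely axiomatized Vaught theory does so. A Vaught theory is one that can collect any standard finite number of objects into a set.

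We prove this conjecture. More generally, if $U$ is a consistent Vaught theory, then no finitely axiomatized theory that is interpretable in $U$ interprets $U$ with its biconditionals. A chain argument shows that a counterexample would have a self-interpretation under which all definable relations fall into a single definable family. It would then have short proofs of the existence of long sequences.

The proof ends with an argument on definable cuts. A small proof of inconsistency is carried across the interpretation into a model of arithmetic that cannot contain one.
\end{abstract}

\section{Introduction}

Interpretability measures what is gained by adding a truth predicate to a theory $U$. The most modest addition consists of the biconditionals ${\sf T}(\gn{\varphi})\leftrightarrow\varphi$, one for each sentence $\varphi$ of $U$. We call the resulting theory $\TB(U)$. By Tarski's theorem the predicate $\sf T$ is not definable in $U$. Still $U$ may interpret $\TB(U)$, since an interpretation can pass to another model of $U$.

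For example, Peano Arithmetic proves the consistency of each of its finite parts, and the Henkin model built from this fact comes with a truth definition. In 2014 Enayat asked whether a finitely axiomatized theory can interpret its own biconditionals. Visser \cite{V21} showed that without any assumption on coding the answer depends on the numerals and on the G\"odel numbering. He also showed that this dependence disappears for \emph{Vaught theories}, and he conjectured that for all of these the answer is negative.

We prove this conjecture. Sequential theories are Vaught theories, but our concern is the general case, where the usual tools are missing. A Vaught theory provides sets of each standard size only. It does not come with definable cuts or with provable consistency statements.

The strategy is taken from the proof by Goris and Joosten \cite{GJ} that their principle $\sf R$ is arithmetically sound. They first let a given interpretation determine a cut. They next obtain, from a failure of interpretability, a witness for a $\Sigma_1$ sentence inside that cut. Finally they move the witness across the interpretation by Pudl\'ak's lemma. Our witness will be a proof of inconsistency. Most of the work goes into finding enough arithmetic on the far side of the interpretation to receive it.

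In Section \ref{sec:uniform} we show that a counterexample has a self-interpretation under which all definable relations belong to one definable family. In Section \ref{sec:stores} we study bounded systems of sequences and show that pairing makes them exponentially longer. In Section \ref{sec:short} these results are combined: one application of the interpretation lengthens sequences by any prescribed number of exponentials, while it costs only a fixed number of exponentials in the size of proofs. The argument with cuts is given in Section \ref{sec:main}.

The closest earlier result is the theorem of Pakhomov and Visser \cite{PV} that no consistent finitely axiomatized theory one-dimensionally interprets its own extension by predicative comprehension. They too enlarge bounded systems of sets in order to reach the second incompleteness theorem. Their classes, however, are closed under definitions with class parameters. Our family need not be. Each enlargement therefore uses up one application of the interpretation, and this is why we have to count the sizes of proofs.

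\section{Preliminaries}

Theories are first order, with identity and a finite relational signature. Interpretations have no parameters. They may be many-dimensional and need not preserve identity. We write $\varphi^H$ for the translation of $\varphi$ under $H$, and $H(\M)$ for the model that $H$ defines in $\M$. If $H$ is one-dimensional, we identify a relation on $H(\M)$ with its inverse image in $\M$, and $\varphi^H(\vec x)$ includes the statement that the $\vec x$ lie in the domain of $H$. \emph{Definable} means definable with parameters.

\subsection{Vaught theories and their biconditionals}

\begin{definition}
A theory is a Vaught theory if, for some formula $x\in y$ and every $n\geq 0$, it proves
\[
\forall u_0\ldots u_{n-1}\,\exists y\,\forall x\,\Big(x\in y\leftrightarrow\bigvee_{i<n}x=u_i\Big).\tag{${\sf VS}_n$}
\]
\end{definition}

Extensionality is not assumed. The axioms ${\sf VS}_n$ for $n\leq2$ already give Kuratowski pairs. Any two objects have at least one pair, and a pair determines its components. Longer tuples are nested pairs. Models of these three axioms are infinite, and a theory that proves them can make any interpretation one-dimensional by coding tuples.

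A Vaught theory has a one-dimensional interpretation $N$ of the arithmetic of Tarski, Mostowski and Robinson \cite[Section 2.2]{V21}. All we need is that $N$ provides distinct numerals, unique up to its identity $=_N$, on which addition and multiplication are correct. We fix $N$ and a standard G\"odel numbering.

\begin{definition}
Let $U$ be a Vaught theory. The theory $\TB(U)$ extends $U$ by a new predicate $\sf T$ and the axioms ${\sf T}(\gn{\varphi})\leftrightarrow\varphi$ for all sentences $\varphi$ of $U$. We call $U$ an Enayat theory if it interprets $\TB(U)$.
\end{definition}

Up to mutual interpretability, $\TB(U)$ does not depend on $N$, and mutually interpretable Vaught theories have mutually interpretable theories of biconditionals \cite[Sections 3.3 and 3.5]{V21}. Visser also allows the formula $x\in y$ to act on $d$-tuples. Passing to the theory of $d$-tuples reduces that case to ours, so our results cover it.

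\subsection{Restricted provability}

We write $\EA$ for ${\sf I}\Delta_0+\exp$, and we put $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$.

The \emph{rank} of a formula is its depth of quantifier alternations, as defined in \cite[Section 2.3]{V19}. An \emph{$r$-proof} is a proof in the sequent calculus in which all formulas have rank at most $r$. Translating a proof under a fixed interpretation between finitely axiomatized theories raises its rank by at most a constant and its length at most polynomially.

Let $T$ be finitely axiomatized. The sentence $\Con_r(T)$ says that there is no $r$-proof of $\bot$ from $T$. For Herbrand consistency, put the axioms of $T$ and the identity axioms in Skolem normal form. Then $\HCon(T)$ says that every finite set of closed instances is satisfied by some assignment of truth values to atomic sentences.

The height of the tower of exponentials in cut elimination depends only on the rank \cite{Ge,Bu}. For a fixed rank, cut elimination and Herbrand's theorem are therefore available in $\EA$. We use these standard facts in the following form.

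\begin{lemma}\label{lem:cutelim}
Let $T$ be finitely axiomatized.
\begin{enumerate}
\item For each $r_0$ there is $r_1\geq r_0$ such that for each $r$ there is $e$ for which $\EA$ proves: if a sentence of rank at most $r_0$ has an $r$-proof from $T$ with code $y$, then it has an $r_1$-proof from $T$ with code at most $\exp_e(y)$.
\item For each $r$ we have $\EA+\HCon(T)\vdash\Con_r(T)$.
\end{enumerate}
\end{lemma}

\subsection{Existential formulas}

Let $\Gamma$ be a finite set of formulas that is closed under subformulas and contains all atomic formulas, up to substitution of variables. A formula is \emph{$\Gamma$-existential} if it is built by $\wedge$, $\vee$ and $\exists$ from instances of members of $\Gamma$ and their negations.

\begin{lemma}\label{lem:universal}
Let $U$ be a Vaught theory. For each $n$ there is a formula $\Un_n(c,x_1,\ldots,x_n)$ with the following property. In any model of $U$, every $n$-ary relation defined by a $\Gamma$-existential formula with parameters is of the form $\Un_n(c,\cdot)$.
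\end{lemma}

\begin{proof}
Such a formula is equivalent to a disjunction of existentially quantified conjunctions of possibly negated instances of members of $\Gamma$. Represent its variables by distinct elements of the model. A disjunct is described by its set of variables, the variables standing for $x_1,\ldots,x_n$, the assignment of parameters to some of the variables, and, for each $\gamma\in\Gamma$, the two sets of tuples at which $\gamma$ is asserted and denied. All these sets are finite. So the description is an element of the model, and there is a set $c$ consisting of one description of each disjunct.

Let $\Un_n(c,\vec x)$ say that, for some description in $c$, there is a function on its variables that takes the values $\vec x$ and the parameters at the designated places, and satisfies the assertions and denials. This is one formula, because $\Gamma$ is finite. It defines the right relation, because every finite function exists as a set of pairs.
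\end{proof}

\section{Uniform definability}\label{sec:uniform}

From here until the end of the proof of Theorem \ref{thm:main} we make the following assumption, which we shall refute.
\begin{quote}
$U$ is a consistent Vaught theory, $A$ is a sentence provable in $U$ that implies ${\sf VS}_n$ for $n\leq 2$, and $H$ is a one-dimensional interpretation of $\TB(U)$ in $A$.
\end{quote}
For $\M\models A$ we regard $H(\M)$ as a structure for the language of $U$. It is a model of $U$, and hence of $A$.

We fix a set $\Gamma$ as above and say \emph{existential} for $\Gamma$-existential. We require that $\Gamma$ contain $A$, the domain formula of $H$, and the $H$-translations of the following:
\begin{itemize}
\item the atomic formulas, including ${\sf T}(x)$;
\item the formulas defining $N$;
\item the formulas ``$x\in y$'', ``$y$ is empty'', ``the members of $z$ are $x$ and the members of $y$'' and ``$z$ is a pair of $x$ and $y$''.
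\end{itemize}
A numeral is described by an existentially quantified chain of successors. So for each sentence $\varphi$ of $U$, its biconditional makes $\varphi^H$ equivalent over $A$ to an existential sentence.

For finite tuples $a,b,c$ in a model, write $a\Rrightarrow_c b$ if every existential formula with parameters $c$ that holds of $a$ also holds of $b$.

\begin{lemma}\label{lem:chains}
Let $\M\models A$ be $\omega$-saturated.
\begin{enumerate}
\item If $a\Rrightarrow_c b$, then for each finite tuple $d$ there is $d'$ with $ad\Rrightarrow_c bd'$.
\item If a relation $X$ is definable over $c$, but not by an existential formula over $c$, then $a\Rrightarrow_c b$ for some $a\in X$ and $b\notin X$.
\item If $s_0\Rrightarrow_c s_1\Rrightarrow_c\cdots$, then there are a chain $\M_0\subseteq\M_1\subseteq\cdots$ and $c,s$ in $\M_0$ with $(\M_n,c,s)\equiv(\M,c,s_n)$ for all $n$. The formulas of $\Gamma$ are absolute between all members of the chain and its union. In particular the union satisfies $A$.
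\end{enumerate}
\end{lemma}

\begin{proof}
For 1, take the existential formulas true of $d$ over $ca$ and replace $a$ by $b$. The resulting set is finitely satisfiable, and so it is realized.

For 2, suppose there is no such pair. By saturation each $a\in X$ satisfies an existential formula over $c$ that defines a subset of $X$. By saturation again, finitely many of these formulas cover $X$. Their disjunction defines $X$.

For 3, start with $\M$ and $s=s_0$. Given $\M_n$, consider all instances of members of $\Gamma$ and of their negations that are true in $\M_n$. Any finite part of this diagram yields an existential formula true of $s_n$ over $c$, and hence of $s_{n+1}$. So the diagram is consistent with the theory of $(\M,c,s_{n+1})$, which gives $\M_{n+1}$. Absoluteness for the union follows by induction on the members of $\Gamma$, as in the elementary chain theorem.
\end{proof}

The next lemma passes from sentences to formulas. Its proof has the flavor of the Chang--Makkai theorem \cite{CK}. Related ideas occur in \cite{V19}, where the standard numbers are isolated in partially elementary extensions of sequential models, and in \cite{EV}, where Tarski's theorem is used against theories of bounded complexity.

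\begin{lemma}\label{lem:existential}
Let $\M\models A$ be $\omega$-saturated and let its complete theory be an arithmetical set. Then every relation definable in $H(\M)$ is defined in $\M$ by an existential formula with parameters.
\end{lemma}

\begin{proof}
We show by induction on $\varphi$ that both $\varphi^H$ and its complement are existentially definable with parameters. The atomic and Boolean cases are clear. Let $\varphi(\vec x)$ be $\exists y\,\theta(\vec x,y)$, and let the tuple $c$ provide the parameters for all subformulas of $\theta$. Then $\varphi^H$ is existentially definable over $c$. Suppose that its complement is not existentially definable over any tuple.

Fix $m$. By Lemma \ref{lem:chains}.2 we can choose, for $j=m-1,\ldots,0$ in this order, tuples $a_j$ and $b_j$ with
\[
\neg\varphi^H(a_j),\qquad \varphi^H(b_j),\qquad a_j\Rrightarrow_{c\,a_{j+1}\ldots a_{m-1}}b_j .
\]
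As $b_j$ lies in the domain of $H$, so does $a_j$. In $H(\M)$ take a set $s_0$ that consists of one tuple $\langle u_j,a_j\rangle$ for each $j<m$, where $u_j$ is the numeral $j$. This set arises from an empty set by $m$ adjunctions. Hence its description is an existential statement about $a_0,\ldots,a_{m-1},s_0$ in $\M$.

Now apply Lemma \ref{lem:chains}.1 $m$ times to the tuple $(a_0,\ldots,a_{m-1},s_0)$. At step $j$ we move $a_j$ to $b_j$, keep $c,a_{j+1},\ldots,a_{m-1}$ fixed, and carry the other entries along. An entry that satisfies $\varphi^H$ keeps doing so, and the description of the last entry remains true. So after $n$ steps the last entry $s_n$ is a set of $m$ numbered tuples, of which exactly the first $n$ satisfy $\varphi$.

Let $\eta(s,u)$ say that $s$ has a member $\langle u',\vec x\rangle$ with $u'=_Nu$ and $\varphi(\vec x)$. We have found $s_0\Rrightarrow_c\cdots\Rrightarrow_c s_m$ such that
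\[
\eta(s_n,\cdot)\text{ defines in $H(\M)$ the set of numerals below $n$.}\tag{$*$}
\]
These are first order conditions on the $s_n$, and $m$ was arbitrary. An $\omega$-saturated model realizes types in countably many variables over a finite set. So there is an infinite sequence $s_0\Rrightarrow_c s_1\Rrightarrow_c\cdots$ satisfying $(*)$. Let $\M_\infty$ be the union of the chain given by Lemma \ref{lem:chains}.3.

For each subformula $\chi$ of $\theta$, the existential definitions of $\chi^H$ and of its complement are correct in every $\M_n$. So $\chi^H$ is absolute between the $\M_n$. By induction on $\chi$ it is also absolute for the union. Consequently $\varphi^H$ holds of a tuple in $\M_\infty$ iff it does so in all sufficiently late $\M_n$. The same follows for $\eta^H$. By $(*)$, the formula $\eta(s,\cdot)$ defines in $H(\M_\infty)$ exactly the standard numerals.

The parameter $s$ can be removed: intersect all sets $\eta(s',\cdot)$ that contain zero and are closed under successor. Thus true arithmetic is many-one reducible to the theory of $H(\M_\infty)$. Every sentence $\psi^H$ is equivalent over $A$ to an existential one, so if it holds in $\M_0$, then it holds in $\M_\infty$. Hence $H(\M_\infty)\equiv H(\M)$. It follows that true arithmetic is reducible to the theory of $\M$, contrary to Tarski's theorem.
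\end{proof}

Let $K$ be the interpretation of $A$ in $A$ with $K(\M)=H(H(\M))$. We apply $H$ twice because $A$ itself need not be a Vaught theory. Put $\Rel_n:=\Un_n^H$, and call a relation on $\M$ \emph{listed} if it is of the form $\Rel_n(c,\cdot)$.

\begin{theorem}\label{thm:listed}
For every $\M\models A$, every relation definable in $K(\M)$ is listed in $\M$.
\end{theorem}

\begin{proof}
First let $\M$ be $\omega$-saturated with an arithmetical theory. Then $H(\M)$ has these two properties as well. By Lemma \ref{lem:existential}, applied to $H(\M)$, a relation definable in $K(\M)$ is existentially definable in $H(\M)$. Since $H(\M)\models U$, Lemma \ref{lem:universal} shows that it is listed in $\M$.

For a given formula $\varphi(\vec x,\vec z)$, one sentence expresses that $\varphi^K(\cdot,\vec z)$ is listed for all $\vec z$. If its negation were consistent with $A$, it would have an arithmetical completion, and this would have an $\omega$-saturated model. We have just excluded that.
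\end{proof}

\section{Stores}\label{sec:stores}

In this section definability refers to an arbitrary structure $\W$.

\begin{definition}
A store in $\W$ is a triple $\langle\A,L,Y\rangle$ with the following properties.
\begin{enumerate}
\item $\A$ is a model of $A$.
\item $L$ is a linear order with a least element $0$, in which every element other than a greatest one has an immediate successor.
\item $Y$ is a non-empty set of functions from $L$ to $\A$. Changing one value of a member of $Y$, in any way, gives a member of $Y$.
\item $\A$ and $L$ are definable structures on definable quotients of definable subsets of $\W$. The set $Y$ is given by a definable set of indices $y\in\W$ and a definable ternary relation $y(i)=z$.
\end{enumerate}
The store is endless if $L$ has no greatest element. It is inductive if every non-empty definable subset of $L$ has a least and a greatest element.
\end{definition}

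A store is specified by a fixed finite number of relations. Since $A$ is one sentence, being a store is a first order property of these relations. Restricting a store to a non-empty definable initial segment of $L$ gives a store. In an inductive store we have upward and downward induction along $L$ for all definable properties.

\begin{lemma}\label{lem:endless}
A store that is not inductive has an endless restriction.
\end{lemma}

\begin{proof}
Let $X\subseteq L$ be non-empty and definable. If $X$ has no greatest element, restrict to its downward closure. If $X$ has no least element, restrict to the set of elements below all of $X$. This set contains $0$. It has no greatest element, since the successor of such an element would be least in $X$.
\end{proof}

\begin{lemma}\label{lem:choice}
Let $\langle\A,L,Y\rangle$ be inductive. Let $R(i,y,z)$ be a definable relation on $L\times Y\times\A$ that depends on $y$ only through its values below $i$. If $\forall i\,\forall y\,\exists z\,R(i,y,z)$, then some $y\in Y$ satisfies $R(i,y,y(i))$ for all $i$.
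\end{lemma}

\begin{proof}
By induction on $i$ there is a $y$ that works up to and including $i$. Each step changes one value.
\end{proof}

In particular, in an inductive store $Y$ contains all definable functions from $L$ to $\A$, and such functions can be defined by recursion.

We now use pairs as nodes of binary trees, a device familiar from the lower bounds for theories of pairing in \cite{FR}. Exponential growth is expressed by a relation modeled on the one of Orevkov \cite{Or}.

\begin{definition}
Let $L$ and $L'$ be the orders of two stores. A relation $D\subseteq L\times L'\times L'$ is a doubling if:
\begin{enumerate}
\item[{\rm D1}] $D(0,a,b)$ implies that $b$ is the successor of $a$;
\item[{\rm D2}] $D(i+1,a,b)$ implies that $D(i,a,d)$ and $D(i,d,b)$ for some $d$;
\item[{\rm D3}] for each $i\in L$ there is $b$ with $D(i,0,b)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:exp}
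Let $\langle\A,L,Y\rangle$ be inductive. Let $L'$ consist of the definable subsets of $L$, where $a<b$ iff the greatest element of their symmetric difference is in $b$. Then there is an inductive store $\langle\A,L',Y'\rangle$ in which $Y'$ is indexed by the elements of $\A$. Moreover there is a definable doubling for $L$ and $L'$.
\end{lemma}

\begin{proof}
Fix two elements of $\A$. The definable subsets of $L$ are represented by their characteristic functions in $Y$, so $L'$ is a definable quotient. Let $m$ be the greatest element of $L$.

Let $X\subseteq L'$ be non-empty and definable. By downward induction on $i$, the set $\{a\cap[i,m]\mid a\in X\}$ has a least and a greatest element. Taking $i=0$ shows that $X$ has both.

Let $D(i,a,b)$ say that $a,b\subseteq[i,m]$ and that $b$ is the next such set after $a$. Then D1 is clear. For D2 take $d=a\cup\{i\}$, and for D3 take $b=\{i\}$.

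It remains to define $Y'$. For $t\in\A$ let $\pi_0(t)$ and $\pi_1(t)$ be the components of $t$ if $t$ is a pair, and let both be $t$ otherwise. Write $a(h)=1$ if $h\in a$, and $a(h)=0$ otherwise. Let $t[i,a]$ be the result of applying $\pi_{a(h)}$ to $t$ for $h=i,\ldots,m$ in turn, and put $t[m+1,a]=t$. The sequence of intermediate results exists in $Y$ by Lemma \ref{lem:choice}, and it is unique by induction. So $t[i,a]$ is a definable function of $t,i,a$. Let $Y'$ consist of the functions $a\mapsto t[0,a]$.

We check that a value can be changed. Fix $a\in L'$ and $z\in\A$. We claim that for each $i$ and $t$ there is $t'$ such that, for all $b\in L'$,
\[
t'[i,b]=\begin{cases}z&\text{if $b$ and $a$ agree on $[i,m]$,}\\ t[i,b]&\text{otherwise.}\end{cases}
\]
Use downward induction. For $i=m+1$ take $t'=z$. For $i\leq m$, apply the claim for $i+1$ to $\pi_{a(i)}(t)$, obtaining $t''$. Let $t'$ be a pair with $\pi_{a(i)}(t')=t''$ and $\pi_{1-a(i)}(t')=\pi_{1-a(i)}(t)$. This proves the claim, and the case $i=0$ is what we need.
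\end{proof}

Let $B$ be $A$ extended by a new binary relation $\varepsilon$ with the axioms of adjunctive set theory:
\[
\exists x\,\forall z\,\neg(z\eps x),\qquad
\forall x\,\forall y\,\exists w\,\forall z\,(z\eps w\leftrightarrow z\eps x\vee z=y).
\]
The theory $B$ is finitely axiomatized and sequential. It is consistent, since any countably infinite model of $A$ can be expanded to a model of $B$. We do not assume that $A$ interprets $B$. An inductive store nevertheless yields information about the consistency of $B$.

\begin{lemma}\label{lem:arithmetic}
Let $\langle\A,L,Y\rangle$ be inductive. Then $L$ is an initial segment of a model $\E$ of $\EA+\HCon(B)$, and the graphs of addition and multiplication of $\E$, restricted to $L$, are definable in $\W$.
\end{lemma}

\begin{proof}
Iterating Lemma \ref{lem:exp} gives inductive stores with orders $L_0=L,L_1,L_2,\ldots$ For $j\geq2$ the elements of $L_j$ are represented by elements of $\A$. So Lemma \ref{lem:choice} permits recursion along any $L_h$ with values in $L_j$.

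The map $i\mapsto\{i\}$ from $L_h$ to $L_{h+1}$ is strictly increasing. Hence for $j\geq\max(h,2)$ recursion gives a definable isomorphism of $L_h$ with an initial segment of $L_j$. It is unique by induction. We identify along these maps and let $\E$ be the union of the $L_j$.

On each $L_j$ with $j\geq2$, define $x+y$, $x\cdot y$ and $2^x$ as partial functions by their usual recursions. By uniqueness the definitions for different $j$ agree. Induction on $i$ shows that $D(i,a,b)$ implies $b=a+2^i$. So by D3, the number $2^i$ exists in $L_{j+1}$ for each $i\in L_j$. Thus exponentiation is total on $\E$, and with it addition and multiplication. A bounded formula with bounded arguments is evaluated within one $L_j$, where it is definable in $\W$. So $\E\models\EA$. Conversely, induction on the bound shows that every definable relation on an $L_j$ is coded in $\E$.

We verify $\HCon(B)$. Write $A$, with the identity axioms for its signature, as $\forall x_1\exists y_1\ldots\forall x_q\exists y_q\,\theta$, where $\theta$ is quantifier-free. Let $f_1,\ldots,f_q$ be the Skolem symbols. The other axioms of $B$ are the identity axiom for $\varepsilon$ and, in Skolem form,
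\[
\neg(z\eps o),\qquad z\eps g(x,y)\leftrightarrow z\eps x\vee z=y .
\]
Consider a set of closed instances that is finite in the sense of $\E$. In $\E$ make a list containing all terms that occur, in which each term comes after its subterms and $f_h(t_1,\ldots,t_h)$ comes after $f_{h-1}(t_1,\ldots,t_{h-1})$. The list lies within some $L_j$. By Lemma \ref{lem:choice} we can give its terms values in $\A$, one after the other, as follows.
\begin{itemize}
\item The term $f_h(t_1,\ldots,t_h)$ gets a witness for $\exists y_h\ldots\theta$ at the values of $t_1,f_1(t_1),\ldots,t_h$. Since $\A\models A$, the earlier choices ensure that there is one.
\item The terms $o$ and $g(t,u)$ get a value that has not been used before. If there were none, $\A$ would have exactly $n$ elements for some $n\geq2$ in $\E$. Taking components of pairs would then give a coded map from a subset of $n$ onto $n^2$, which is impossible in $\EA$.
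\end{itemize}
Evaluate the atoms of the signature of $A$, including identity, in $\A$. This evaluation is definable, hence coded in $\E$, and it makes the given instances of $\theta$ true.

To evaluate $\varepsilon$, define in $\E$ sets $[t]$ of terms by recursion along the list. If $t$ has the same value as an earlier term $t'$, put $[t]=[t']$. If $t$ is $g(t',u)$, let $[t]$ consist of $[t']$ and all terms on the list that have the same value as $u$. In the remaining cases let $[t]$ be empty. Declare $u\eps t$ true iff $u\in[t]$. This makes all the other instances true.
\end{proof}

\section{Short proofs of long stores}\label{sec:short}

A store in $\M\models A$ is \emph{listed} if the relations specifying it are listed. Let $\St(c)$ say that the relations listed by the tuple $c$ specify a store, and write $L_c$ for its order. Let $c\ll c'$ say that either $L_{c'}$ has no greatest element or some listed relation is a doubling for $L_c$ and $L_{c'}$. Put
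\[
\begin{array}{lll}
\Len_n(c)&:=&\exists z_0\ldots z_n\,\big(z_0\text{ is least in }L_c\ \wedge\ \bigwedge_{i<n}z_{i+1}\text{ succeeds }z_i\text{ in }L_c\big),\\[4pt]
\lambda_n&:=&\exists c\,(\St(c)\wedge\Len_n(c)).
\end{array}
\]
If $\St^K(c)$ holds in $\M$, then $c$ lists a store in $K(\M)$. We write $L_c^K$ for its order, regarded as a quotient of a subset of $\M$. Let $\mu_k$ be the sentence
\[
\forall c\,\Big(\St^K(c)\rightarrow\exists c_0\ldots c_k\,\big(L_{c_0}=L^K_c\ \wedge\ \bigwedge_{i\leq k}\St(c_i)\ \wedge\ \bigwedge_{i<k}c_i\ll c_{i+1}\big)\Big).
\]
The equation means that the domains, equivalence relations and orderings coincide.

\begin{lemma}\label{lem:mu}
$A\vdash\lambda_0$, and $A\vdash\mu_k$ for every $k$.
\end{lemma}

\begin{proof}
Let $\M\models A$. The model $K(\M)$, a one-point order and the constant functions form a store in $K(\M)$. By Theorem \ref{thm:listed} it is listed in $\M$. This gives $\lambda_0$.

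For $\mu_k$, start with the store listed by $c$ and work in $\W=K(\M)$. Apply Lemma \ref{lem:exp} if the current store is inductive, and Lemma \ref{lem:endless} if it is not. Do this $k$ times. All the stores and doublings obtained are definable in $K(\M)$, so all are listed in $\M$.
\end{proof}

We have no bound on the size of the proof of $\mu_k$. What matters is that its rank does not depend on $k$, so that a single large $k$ will suffice.

\begin{theorem}\label{thm:short}
There is an $r$ such that $\EA$ proves: for every $x$ there is an $n\geq x$ such that $\lambda_n^K$ has an $r$-proof from $A$.
\end{theorem}

\begin{proof}
From $\St(c)$, $\St(c')$, $c\ll c'$ and $\Len_n(c)$ we derive $\Len_{2^n}(c')$ as follows. If $L_{c'}$ has no greatest element, take successors $2^n$ times. Otherwise, let $z_0,\ldots,z_n$ witness $\Len_n(c)$, and use D3 to find $b$ with $D(z_n,0,b)$. Apply D2 $2^n-1$ times to split this into $2^n$ consecutive steps of the form $D(z_0,\cdot,\cdot)$. By D1 these are successor steps.

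This derivation has bounded rank and length polynomial in $2^n$. Joining $k$ of them gives a derivation of
\[
\mu_k\wedge\lambda_n^K\rightarrow\lambda_{\exp_k(n)}\tag{$**$}
\]
whose length, for fixed $k$, is polynomial in $\exp_k(n)$. The construction is elementary and is verified in $\EA$.

We choose our constants in the following order.
\begin{enumerate}
\item Let $r_0$ bound the ranks of all $\lambda_n$, $\lambda_n^K$ and $\mu_k$, and of all the derivations $(**)$.
\item Take $r_1$ from Lemma \ref{lem:cutelim}.1 for $A$ and $r_0$.
\item Let $r\geq r_1$ be such that $K$ translates $r_1$-proofs from $A$ into $r$-proofs from $A$.
\item Take $e$ from Lemma \ref{lem:cutelim}.1 for $r$, and put $k=e+2$.
\end{enumerate}
By Lemmas \ref{lem:mu} and \ref{lem:cutelim} we can fix $r_1$-proofs of $\lambda_0$ and $\mu_k$. Put $n_j=\exp_{kj}(0)$ and $b_j=\exp_{kj}(b)$, where $b$ is a sufficiently large standard number. In particular, $b$ exceeds $n_1$ and the code of our proof of $\lambda_0$. Thus $n_{j+1}\leq b_j$.

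We show by induction on $j$ that $\lambda_{n_j}$ has an $r_1$-proof from $A$ with code at most $b_j$. This holds for $j=0$. Given such a proof for $j$, translate it under $K$, and add the proof of $\mu_k$ and the derivation $(**)$. The result is an $r$-proof of $\lambda_{n_{j+1}}$. Its length is bounded by a polynomial in $b_j$ that does not depend on $j$ or $b$. So, as $b$ is large, its code is at most $\exp_2(b_j)$. Lemma \ref{lem:cutelim}.1 turns it into an $r_1$-proof with code at most $\exp_{e+2}(b_j)=b_{j+1}$.

Finally, fix a standard $h$ with $b\leq n_h$. Given $x$, the least $j$ with $n_j\geq x$ satisfies $n_j\leq\exp_k(x)$, and so $b_j\leq n_{j+h}\leq\exp_{k(h+1)}(x)$. The induction up to this $j$ is therefore elementarily bounded in $x$, and it can be carried out in $\EA$. One more translation under $K$ gives an $r$-proof of $\lambda^K_{n_j}$.
\end{proof}

\section{Non-interpretability of $\TB(U)$}\label{sec:main}

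Visser's conjecture appears in \cite{V21} in several forms. The introduction states it for sequential theories. Section 3.3 states it for all finitely axiomatized Vaught theories. Section 3.5 states that, for a consistent Vaught theory $U$, the theory $\TB(U)$ is never mutually interpretable with a finitely axiomatized theory. We shall derive all of these from one theorem.

We first recall what we need about the consistent, finitely axiomatized, sequential theory $B$. It has numbers that satisfy ${\sf I}\Delta_0+\Omega_1$, and sequences of arbitrary objects with lengths among these numbers. A \emph{cut} is a formula that, provably in $B$, defines an initial segment of the numbers containing $0$ and closed under successor, addition, multiplication and $\omega_1$.

\begin{lemma}\label{lem:cuts}
\mbox{}
\begin{enumerate}
\item For each formula $\chi(i,\vec z)$ there is a cut $J$ such that $B$ proves: for all $x\in J$ and all $\vec z$, the set $\{i\leq x\mid\chi(i,\vec z)\}$ is empty or has a least and a greatest element.
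\item If $\theta$ is $\Sigma_1$ and $\EA\vdash\forall x\,\exists y\,\theta(x,y)$, then for each cut $I$ there is a cut $J\subseteq I$ with $B\vdash\forall x{\in}J\,\exists y{\in}I\,\theta^I(x,y)$.
\item For each $r$ there are a cut $I$ and a satisfaction predicate for which $B$ proves the Tarski clauses for the formulas in $I$ of rank at most $r$, and proves that every sentence with an $r$-proof from $B$ in $I$ is true.
\item For each cut $J$ there is an $\ell$ such that $B+\neg\Con_\ell^J(B)$ is consistent.
\end{enumerate}
\end{lemma}

Item 1 is Solovay's shortening of cuts \cite{HP}. Item 2 combines shortening with the fact that, for some $k$, the theory ${\sf I}\Delta_0$ proves $\exists y\,\theta(x,y)$ from the existence of $\exp_k(x)$ \cite{WP,HP}. For item 3 see \cite{Pu} and \cite[Section 2]{V19}. Item 4 is the second incompleteness theorem for cuts \cite{Pu,Kr}; see \cite[Section 3.1]{V26} for this formulation.

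\begin{theorem}\label{thm:main}
Let $U$ be a consistent Vaught theory. No finitely axiomatized theory that is interpretable in $U$ interprets $\TB(U)$.
\end{theorem}

\begin{proof}
A counterexample would be interpretable in a finite part $A$ of $U$, and we may take $A$ to imply ${\sf VS}_n$ for $n\leq2$. Then $A$ interprets $\TB(U)$, and by coding tuples it does so one-dimensionally. So the assumption of Section \ref{sec:uniform} holds. We claim that there is a cut $J$ such that
\[
B\vdash\Con^J_\ell(B)\quad\text{for every }\ell.\tag{$+$}
\]
This contradicts Lemma \ref{lem:cuts}.4, so it suffices to prove the claim.

We begin by defining $J$. Call $(c,z)$ an \emph{$x$-ladder} if $\St^K(c)$ holds and $z$ is a sequence $z_0,\ldots,z_x$ in $L_c^K$ that starts at the least element and proceeds by successors.

Take $r$ from Theorem \ref{thm:short}, large enough to cover the axioms of $B$, and take $I$ from Lemma \ref{lem:cuts}.3. If $\lambda_n^K\in I$ is true, then applying the Tarski clauses to its block of quantifiers and to its conjunction yields an $n$-ladder. These are inductions for fixed formulas, so by Lemma \ref{lem:cuts}.1 they are available after shortening $I$. Now Theorem \ref{thm:short} and Lemma \ref{lem:cuts}.2 give a cut $J_0$ such that $B$ proves that an $x$-ladder exists for every $x\in J_0$.

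By Lemma \ref{lem:cuts}.1, choose $J\subseteq J_0$ so that induction on $i$ up to any $x\in J$ holds for the following formulas and their negations, with arbitrary parameters $c,z,d,x$:
\begin{enumerate}
\item[(a)] the elements of $L_c^K$ below $z_i$ are exactly the $z_h$ with $h<i$;
\item[(b)] $\Rel_1(d,z_i)$;
\item[(c)] $\forall h,l\leq x\,(\Rel_3(d,z_h,z_i,z_l)\leftrightarrow h+i=l)$;
\item[(d)] $\forall h,l\leq x\,(\Rel_3(d,z_h,z_i,z_l)\leftrightarrow h\cdot i=l)$.
\end{enumerate}
This choice does not depend on $\ell$.

Now let $\M\models B$ and suppose that $\Con_\ell(B)$ fails in $J$. Its negation is equivalent to a sentence $\exists p\,\sigma(p)$ with $\sigma$ bounded. Choose $x\in J$ above a witness $p$ and above the values of all terms involved in evaluating $\sigma(p)$. Take an $x$-ladder $(c,z)$.

By (a), the map $i\mapsto z_i$ is an order isomorphism from $[0,x]$ onto the initial segment $L$ of $L_c^K$ that ends at $z_x$. Restricting the store listed by $c$ to $L$ gives a store in $K(\M)$. By Theorem \ref{thm:listed}, every subset of $L$ that is definable in $K(\M)$ is listed in $\M$. So (b) shows that this store is inductive in $K(\M)$.

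By Lemma \ref{lem:arithmetic}, $L$ is an initial segment of a model $\E$ of $\EA+\HCon(B)$. The graphs of addition and multiplication on $L$ are definable in $K(\M)$, and hence listed in $\M$. They satisfy the recursion equations. So by induction for (c) and (d), the map $i\mapsto z_i$ respects both graphs. Therefore $\E\models\sigma(z_p)$, and $\E\models\neg\Con_\ell(B)$. This contradicts Lemma \ref{lem:cutelim}.2, and $(+)$ follows.
\end{proof}

\begin{corollary}[Visser's conjecture]
No consistent finitely axiomatized Vaught theory is an Enayat theory.
\end{corollary}

\begin{proof}
Such a theory is interpretable in itself, so Theorem \ref{thm:main} applies.
\end{proof}

\begin{corollary}
If $U$ is a consistent Vaught theory, then $\TB(U)$ is not mutually interpretable with any finitely axiomatized theory.
\end{corollary}

\begin{proof}
An interpretation of a finitely axiomatized theory $T$ in $\TB(U)$ uses only finitely many biconditionals, say those for $\varphi_0,\ldots,\varphi_n$. They become provable in $U$ when we define ${\sf T}(x)$ as $\bigvee_{i\leq n}(x=_N\gn{\varphi_i}\wedge\varphi_i)$. So $U$ interprets $T$, and by Theorem \ref{thm:main}, $T$ does not interpret $\TB(U)$.
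\end{proof}

\end{document}
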